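\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\loc}{\mathrm{loc}}
\def\div{\mathop{\rm div}\nolimits}
\def\spt{\mathop{\rm Spt}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\title[Energy flux in $BV$ and $BD$ without boundedness]{Energy conservation in $BV$ and $BD$ without boundedness: a sharp Osgood condition for the Duchon--Robert flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rosa and Inversi proved that bounded $L^1_tBV_x$ solutions of the incompressible Euler equations conserve energy locally, and Inversi extended this to $BD$. We replace boundedness by $e^{\Psi(|u|)}\in L^1_{\loc}$, where $\int^\infty\Psi(s)s^{-3}\,ds=\infty$. In particular, Gaussian tails suffice. Like the original theorem, ours is a statement on the Duchon--Robert flux of arbitrary divergence-free fields, and as such it is optimal: it fails for every $\Psi$ for which the integral converges. The proof rests on a summability estimate for the flux over all scales, valid for each fixed kernel. In dimension $d\ge4$ we also construct stationary $BV$ solutions of the unforced Euler equations which belong to every $L^q$, $q<\infty$, and violate the local energy equality.
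\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^d$, $d\ge2$, be open. We study weak solutions of
\begin{equation}\label{E}
\left\{\begin{array}{l}\partial_tu+\div(u\otimes u)+\nabla p=0\\ \div u=0\end{array}\right.\qquad\text{in }\Omega\times(0,T).
\end{equation}

\subsection{A brief background}
Let $\mathcal K$ be the set of even, non-negative $\rho\in C_c^\infty(B_1)$ with unit integral, and write $\delta_hu=u(\cdot+h)-u$. The energy flux of a vector field $u$ at scale $\eps$ is
$$
D_\eps[u]:=\frac1{4\eps}\int\nabla\rho(z)\cdot\delta_{\eps z}u\,|\delta_{\eps z}u|^2\,dz .
$$
Duchon and Robert \cite{DR00} showed that, if $(u,p)\in L^3_{\loc}\times L^{3/2}_{\loc}$ solves \eqref{E}, then for every $\rho\in\mathcal K$
\begin{equation}\label{DR}
\partial_t\frac{|u|^2}2+\div\Big(\Big(\frac{|u|^2}2+p\Big)u\Big)=-D[u],\qquad D[u]=\lim_{\eps\to0^+}D_\eps[u]\quad\text{in }\mathcal D'.
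\end{equation}
The defect $D[u]$ vanishes if $u$ is slightly better than $L^3_tB^{1/3}_{3,\infty}$ \cite{E94,CET94,CCFS08}. Below this threshold, convex integration \cite{DLS09,Is18} gives non-conservative solutions. Those of Novack and Vicol \cite{NV23} belong to $C^0_t(H^{1/2-}\cap L^{\infty-})$.

At the threshold, Shvydkoy \cite{Shv09} proved energy conservation for regular vortex sheets. De Rosa and Inversi \cite[Theorem 1.2]{DRI} then proved the following: if $u\in L^1_tBV_x\cap L^\infty_{x,t}$ is divergence-free and the limit of $D_\eps[u]$ does not depend on $\rho$, then this limit is zero. They optimize the kernel, as Ambrosio \cite{Ambr04} did for the transport equation. After a partial result in \cite{DRIN}, Inversi \cite{Inv25} replaced $BV$ by $BD$, the space of fields of bounded deformation, by a blow-up argument. Density-dependent models are treated in \cite{Inv26}. These $BV$ and $BD$ results all assume that $u$ is bounded, and they control the defect by $\|u\|^2_{L^\infty}$ times a measure. We ask how much integrability is really needed.

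\subsection{Main results}
We call $\Psi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is non-decreasing and $\Psi(s)\ge4\log s$ for large $s$. The second requirement only serves to place $u$ in $L^4_{\loc}$. The relevant condition is
\begin{equation}\label{Osgood}
\int_1^\infty\frac{\Psi(s)}{s^3}\,ds=\infty .
\end{equation}

\begin{theorem}[Energy conservation]\label{T:main}
Let $\Psi$ be admissible and satisfy \eqref{Osgood}. Let $u$ be a divergence-free vector field with
$$
u\in L^1(I;BD(O)),\qquad e^{\Psi(|u|)}\in L^1(O\times I)
$$
for all open $I\Subset(0,T)$ and $O\Subset\Omega$. Then, for every $\rho\in\mathcal K$ and every compact $K\subset\Omega\times(0,T)$,
$$
\liminf_{\eps\to0^+}\|D_\eps[u]\|_{L^1(K)}=0 .
$$
In particular, if $(u,p)$ solves \eqref{E} with $p\in L^{3/2}_{\loc}$, then $D[u]=0$.
\end{theorem}

One may take $\Psi(s)=cs^2$ with any $c>0$, or even $\Psi(s)=s^2/\log(2+s)$. The equations are used only through \eqref{DR}, so any pressure or external force for which the Duchon--Robert identity holds is allowed. Such fields need not lie in an Onsager-critical class. We deduce the theorem from a quantitative estimate.

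\begin{theorem}[Summability of the flux]\label{T:sum}
Let $O,I$ be bounded and open, and let $u\in L^1(I;BD(O))\cap L^3(O\times I)$ be divergence-free. Let $M:(0,1)\to[1,\infty)$ be non-increasing, with $\|(|u|-M(\eps))_+\|_{L^3(O\times I)}\le\eps^2$. Then, for every $\rho\in\mathcal K$ and every compact $K\subset O\times I$, there is $\eps_0>0$ such that
$$
\int_0^{\eps_0}\frac{\|D_\eps[u]\|_{L^1(K)}}{M(\eps)^2}\,\frac{d\eps}\eps<\infty .
$$
If $u$ is bounded, then moreover $D_\eps[u]\to0$ strongly in $L^1(K)$.
\end{theorem}

Thus, in the bounded case, the hypothesis in \cite{DRI} that the limit is independent of the kernel can be dropped. In general, condition \eqref{Osgood} cannot be weakened.

\begin{theorem}[Sharpness]\label{T:sharp}
Let $d\ge2$ and let $\Psi$ be an admissible function which violates \eqref{Osgood}. There are $c>0$ and a time-independent divergence-free field $u\in W^{1,1}_{\loc}(\R^d)$, locally of class $B^{1/3}_{3,\infty}$ and smooth outside $H:=\{x_d=0\}$, such that $e^{\Psi(|u|)}\in L^1_{\loc}$ and
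$$
D_\eps[u]\rightharpoonup c\,\mathcal H^{d-1}\llcorner H\quad\text{as }\eps\to0^+,\qquad\text{for every }\rho\in\mathcal K .
$$
\end{theorem}

Hence $u\in L^\infty$ can be replaced by $e^{\Psi(|u|)}\in L^1_{\loc}$ in \cite[Theorem 1.2]{DRI} if and only if \eqref{Osgood} holds. The exponent has a simple explanation. Eddies of size $\ell$ and speed $a(\ell)$ filling a volume $V$ carry a flux $a^3V/\ell$ and have total variation $aV/\ell$. A unit flux therefore costs $a(\ell)^{-2}$ per dyadic scale, and it requires $V\approx\ell$ up to powers of $a$. The total cost is finite only if the tails of $u$ are too heavy for \eqref{Osgood}.

The field in Theorem \ref{T:sharp} is not claimed to solve \eqref{E}. Our last result shows that, for true solutions as well, no finite Lebesgue exponent can replace boundedness.

\begin{theorem}[Non-conservative $BV$ solutions]\label{T:euler}
Let $\beta\in(1,2)$. There is a compactly supported stationary weak solution $(u,p)$ of \eqref{E} in $\R^4$ such that
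$$
u\in BV(\R^4),\qquad u,p\in\bigcap_{q<\infty}L^q(\R^4),\qquad e^{(\log(1+|u|))^\beta}\in L^1_{\loc},\qquad D[u]\ne0 .
$$
Adding dummy variables gives solutions with the same local properties in every dimension $d\ge4$.
\end{theorem}

We do not know whether \eqref{Osgood} is also necessary within the class of Euler solutions. For $d\ge4$ there remains the gap between $(\log s)^\beta$ and $s^2$, and for $d=2,3$ we give no Euler counterexample.

The proof of Theorem \ref{T:sum} starts from the observation that $D_\eps$ vanishes identically on divergence-free fields taking only two values. We bound the distance from such fields by the product $|\delta_hu|\,|\delta_{-h}u|$ of two adjacent increments, using only their longitudinal components. This product is summable over scales by telescoping. Products of adjacent increments are classical in Chentsov's criterion for processes with jumps \cite{Bil}, and the telescoping is in the spirit of the quantitative monotonicity of Cheeger, Kleiner and Naor \cite{CKN}. The passage from longitudinal to full increments is related to the rigidity of bipartite frameworks \cite{BR} and to piecewise rigidity \cite{CGP,Fr}.

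Theorem \ref{T:sharp} uses interacting Fourier triads, as in \cite{E94,CCFS08}. Theorem \ref{T:euler} combines a piecewise constant version of the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS17} with a representation of forces by trusses, a classical idea in elasticity \cite{BGS}. Stationary convex integration goes back to Choffrut and Sz\'ekelyhidi \cite{CS14}, and Luo \cite{Luo} used concentration in dimension $d\ge4$ for the stationary Navier--Stokes equations.

\subsection{Organization of the paper}
Section \ref{S:tools} contains the rigidity lemmas and a Korn-type inequality. Theorems \ref{T:main} and \ref{T:sum} are proved in Section \ref{S:cons}, Theorem \ref{T:sharp} in Section \ref{S:sharp}, and Theorem \ref{T:euler} in Section \ref{S:euler}. The last three sections are independent of each other.

\section{Notations and technical tools}\label{S:tools}

\subsection{Increments and local defects}
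We write $X\lesssim Y$ for $X\le CY$. In this section and the next, constants depend only on $d$ and $\rho$ unless indicated otherwise. The \emph{density} of a set $X$ in a ball $B$ is $|X\cap B|/|B|$. A \emph{rigid motion} is an affine map $r:\R^d\to\R^d$ with antisymmetric gradient. A field $u\in L^1$ is in $BD$ if its symmetric gradient $\nabla^su$ is a finite measure. With $\delta^\parallel_hu:=\frac h{|h|}\cdot\delta_hu$, we have (see \cite[Lemma 2.2]{DRI})
\begin{equation}\label{BD}
\|\delta_h^\parallel u\|_{L^1(\R^d)}\le|h|\,|\nabla^su|(\R^d).
\end{equation}

Let $\omega(a,b,c)$ be the product of the smallest and the largest of $|a-b|$, $|b-c|$, $|c-a|$. For a ball $B$, set
$$
\cE(B):=\inf_{c_1,c_2\in\R^d}\fint_B|u-c_1|\,|u-c_2|,\qquad \cW(B):=\fint_{B^3}\omega\big(u(y_1),u(y_2),u(y_3)\big)\,dy .
$$
For $u\in L^2(\R^d;\R^d)$ and $\ell>0$, set
$$
\cE_\ell:=\int\cE(B_\ell(x))\,dx,\qquad\cW_\ell:=\int\cW(B_\ell(x))\,dx,\qquad\cN_\ell:=\fint_{B_\ell}\int|\delta_h^\parallel u|\,|\delta^\parallel_{-h}u|\,dx\,dh .
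$$
All three are bounded by $C\|u\|_{L^2}^2$.

\subsection{Rigid motions and longitudinal increments}
Fix $\Lambda=\Lambda(d)\ge2$ so large that $|B_\Lambda(y)\setminus B_\Lambda|\le10^{-3}|B_\Lambda|$ for $|y|\le1$. Let $u$ be a square integrable Borel field on $B_{2\Lambda^2}$, and put
$$
\sigma(y,z):=(u(y)-u(z))\cdot(y-z).
$$
This quantity does not change if a rigid motion is added to $u$.

We will use the following fact, which follows by compactness. Let $P$ be a possibly vector-valued polynomial of degree at most $2$, and let $\|P\|$ be its supremum on a fixed ball. For each $\eta>0$ there is $c_\eta>0$, independent of $P$, such that in this ball
\begin{equation}\label{poly}
|\{|P|<c_\eta\|P\|\}|<\eta .
\end{equation}
For rigid motions we use the ball $B_{\Lambda^2}$. Let $r$ be a rigid motion and $y\in B_\Lambda$. Applying \eqref{poly} to $z\mapsto(u(y)-r(y))\cdot(y-z)$ gives
\begin{equation}\label{ext}
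\big|\{z\in B_{\Lambda^2}:|\sigma(y,z)|\le t,\ |u(z)-r(z)|\le s\}\big|\ge\eta\quad\Longrightarrow\quad|u(y)-r(y)|\le C_\eta(s+t).
\end{equation}

\begin{lemma}[Rigid clusters]\label{L:cluster}
For $\eta>0$ and $s\ge0$ there is $Y\subset B_\Lambda$, with $|B_\Lambda\setminus Y|\le\eta$, such that each $y\in Y$ admits a rigid motion $r_y$ with $r_y(y)=u(y)$ and
$$
\big|\{z\in B_{\Lambda^2}:|\sigma(y,z)|\le s,\ |u(z)-r_y(z)|>C_\eta s\}\big|\le\eta .
$$
\end{lemma}

\begin{proof}
In this proof all constants may depend on $\eta$. Let $G:=\{(y,z)\in B_\Lambda\times B_{\Lambda^2}:|\sigma(y,z)|\le s\}$.

1. \emph{One cluster.} We claim that any $G'\subset G$ with $|G'|\ge\eta^2/2$ has a subset of measure at least $c$ on which
\begin{equation}\label{cl}
|u(y)-r(y)|+|u(z)-r(z)|\le Cs
\end{equation}
for a single rigid motion $r$. Let $X_0$ be the set of $z$ whose section $\{y:(y,z)\in G'\}$ has measure at least $c$. For small $c$ we have $|X_0|\ge c$. By \eqref{poly}, used for one vertex at a time, each such section contains a set of $(d+1)$-tuples of measure at least $c'$ which span simplices of volume at least $c'$. By Fubini's theorem there are one such tuple $(y_0,\dots,y_d)$ and a set $X\subset X_0$, with $|X|\gtrsim1$, such that $(y_i,z)\in G'$ for all $i$ and all $z\in X$.

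The function $\sigma(y_i,z)-\sigma(y_0,z)+u(z)\cdot(y_i-y_0)$ is affine in $z$. Hence $|u-P|\le Cs$ on $X$ for some affine map $P$. The quadratic polynomial $(u(y_0)-P(z))\cdot(y_0-z)$ is then $O(s)$ on $X$, and \eqref{poly} gives $|\nabla^sP|\le Cs$. So $|u-r|\le Cs$ on $X$ for a rigid motion $r$. The pairs of $G'$ with $z\in X$ have measure $\gtrsim1$. This remains true after discarding those $y$ whose partners in $X$ have measure below a small constant. For the remaining pairs, \eqref{ext} gives \eqref{cl}.

2. \emph{Exhaustion.} Repeating Step 1, we cover $G$, up to a remainder of measure less than $\eta^2/2$, by $n\le C$ sets $G_i$ on which \eqref{cl} holds with $r=r_i$. Remove the $y$ whose section in the remainder has measure larger than $\eta$. Remove also those for which $|r_i(y)-r_j(y)|<c\|r_i-r_j\|$ for some $i,j$. By \eqref{poly}, for small $c$ we have removed a set of measure at most $\eta$. If a remaining $y$ occurs in both $G_i$ and $G_j$, then \eqref{cl} yields $\|r_i-r_j\|\le Cs$. We can thus take $r_y:=r_i+u(y)-r_i(y)$ for any such $i$, and $r_y\equiv u(y)$ if there is none.
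\end{proof}

\subsection{Approximation by two rigid motions}
Set
$$
N(y):=\int_{B_{\Lambda^2}}|\sigma(y,y+h)\,\sigma(y,y-h)|\,dh,\qquad\bar N:=\int_{B_\Lambda}N(y)\,dy .
$$

\begin{lemma}[Two rigid motions]\label{L:two}
There are rigid motions $r_1,r_2$ with the following property. If
$$
e:=\min_i|u-r_i|,\quad E:=\max_i|u-r_i|,\quad A:=\max_i|\nabla r_i|,\quad J:=\|r_1-r_2\|,
$$
then
\begin{equation}\label{two}
\int_{B_1}eE\lesssim\bar N,\qquad A(A+J)\lesssim\cW(B_\Lambda)+\bar N .
\end{equation}
\end{lemma}

\begin{proof}
1. \emph{Quantiles.} For $\tau\in\{1,\Lambda\}$ and $y\in B_\tau$, let $Q_y^\tau(\alpha)$ be the least $t\ge0$ such that $\{|\sigma(y,\cdot)|\le t\}$ has density at least $\alpha$ in $B_{\Lambda\tau}$. By the choice of $\Lambda$, the $h\in B_{\Lambda\tau}$ with $|\sigma(y,y+h)|\ge Q^\tau_y(\alpha)$ and $|\sigma(y,y-h)|\ge Q^\tau_y(\alpha')$ have density at least $0.998-\alpha-\alpha'$. Therefore
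\begin{equation}\label{QQ}
Q_y^\tau(\alpha)\,Q_y^\tau(\alpha')\lesssim N(y)\qquad\text{if }\alpha+\alpha'\le0.99 .
\end{equation}
Let $L_0$ be the least $t\ge0$ such that $\{y:Q^\Lambda_y(0.6)\le t\}$ has density at least $0.01$ in $B_\Lambda$. Put $L:=\max(L_0,\bar N^{1/2})$ and $s:=\bar N/L$, with $s:=0$ if $\bar N=0$. Thus $s\le L$ and $sL=\bar N$. We will apply Lemma \ref{L:cluster} with $\eta=10^{-3}|B_1|$.

2. \emph{One motion with accuracy $L$.} Lemma \ref{L:cluster} at level $L$ gives a rigid motion $r$ such that $|u-r|\lesssim L$ on a set of density $0.59$ in $B_{\Lambda^2}$. By \eqref{ext} and \eqref{QQ},
$$
|u(y)-r(y)|\lesssim L+Q^\Lambda_y(0.45)\lesssim L+N(y)^{1/2}\qquad\text{for }y\in B_\Lambda .
$$
By Chebyshev's inequality, $|u-r|\lesssim L$ on a set of density $0.99$ in $B_\Lambda$.

3. \emph{Two motions with accuracy $s$.} On a set of density $0.98$ in $B_\Lambda$ we have both $N(y)\lesssim\bar N$ and $Q^\Lambda_y(0.6)\ge L_0$. There \eqref{QQ} gives $Q^\Lambda_y(0.39)\lesssim\min(\bar N/L_0,\bar N^{1/2})=s$. Apply Lemma \ref{L:cluster} at level $Cs$. For $y$ in a set of density $0.97$, we obtain $|u-r_y|\lesssim s$ on a set of density $0.38$ in $B_{\Lambda^2}$. Among three such sets, two overlap with density at least $0.04$, and by \eqref{poly} the corresponding motions differ by $O(s)$. Hence all these $r_y$ are within $Cs$ of one of two motions $r_1,r_2$. Since $r_y(y)=u(y)$, the sets
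$$
X_i:=\{y\in B_\Lambda:|u(y)-r_i(y)|\le Cs\}
$$
have a union of density at least $0.97$ in $B_\Lambda$.

4. \emph{The first estimate.} Let $y\in B_1$. Suppose that one of the two sets, say $X_1$, has density at least $0.6$. Then we redefine $r_2:=r_1$ and $X_2:=X_1$. By \eqref{ext} and \eqref{QQ}, $eE(y)\lesssim s^2+Q^1_y(0.45)^2\lesssim\bar N+N(y)$.

Otherwise both sets have density at least $0.37$. Step 2 and \eqref{poly} give $\|r_i-r\|\lesssim L$, so $J\lesssim L$. By \eqref{ext},
$$
e(y)\lesssim s+Q^1_y(0.2),\qquad E(y)\lesssim s+Q^1_y(0.7).
$$
If $Q^1_y(0.2)\ge s$, then $eE(y)\lesssim N(y)$ by \eqref{QQ}. If not, then $eE(y)\le e(y)(e(y)+J)\lesssim sL=\bar N$. Integration gives the first estimate.

5. \emph{The second estimate.} In both cases $X_1,X_2$ have density at least $0.37$, and $s(s+J)\lesssim\bar N$. Say $A=|\nabla r_1|$. By \eqref{poly}, for at least half of the triples $(y,y',z)\in X_1\times X_1\times X_2$,
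$$
|r_1(y)-r_1(y')|\ge cA,\qquad\min\big(|r_1(y)-r_2(z)|,|r_1(y')-r_2(z)|\big)\ge c(A+J).
$$
If $A\ge C's$ with $C'$ large, the same bounds hold for the values of $u$, with $c/2$ in place of $c$. Then $A(A+J)\lesssim\cW(B_\Lambda)$. Otherwise $A(A+J)\lesssim s(s+J)\lesssim\bar N$.
\end{proof}

\subsection{A Korn-type inequality}

\begin{proposition}\label{P:korn}
Let $u\in L^2(\R^d;\R^d)$, $\ell>0$, and let $\theta\le1/8$ be a power of $2$. Then
\begin{equation}\label{korn}
\cE_\ell\le C(\cW_{\Lambda\ell}+\cN_{\Lambda^2\ell}),\qquad\cW_{\theta\ell}\le C\theta^2\,\cW_{\Lambda\ell}+C_\theta\,\cN_{\Lambda^2\ell},
\end{equation}
where $C$ does not depend on $\theta$.
\end{proposition}

\begin{proof}
It suffices to prove
\begin{equation}\label{kornloc}
\cE(B_1)\lesssim\cW(B_\Lambda)+\bar N,\qquad\int_{B_{1/4}}\cW(B_\theta(x))\,dx\le C\theta^2\cW(B_\Lambda)+C_\theta\bar N .
\end{equation}
Indeed, we can then apply \eqref{kornloc} to $u(x_0+\ell\,\cdot)$ and integrate in $x_0$. We use the notation of Lemma \ref{L:two}. With $c_i=r_i(0)$, on $B_1$ we have
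$$
|u-c_1||u-c_2|\le(e+A)(E+A)\lesssim eE+A(A+J),
$$
because $E\le e+J$ and $e^2\le eE$. So the first inequality follows from \eqref{two}.

1. \emph{Small balls.} Assign each point $y$ to the phase $i\in\{1,2\}$ for which $r_i(y)$ is closer to $u(y)$. Let $B=B_\theta(x)$ with $x\in B_{1/4}$. Let $m\le1/2$ be the density in $B$ of the smaller phase, and put $j:=r_1(x)-r_2(x)$ and $\tilde e:=e+\theta A$. If $y\in B$ has phase $i$, then $|u(y)-r_i(x)|\le\tilde e(y)$. Also $|j|\le2E(y)+2\theta A$.

Among three points $y_1,y_2,y_3\in B$, two have the same phase. So the shortest side of the triangle with vertices $u(y_k)$ is at most $\sum_k\tilde e(y_k)$. The longest side obeys the same bound, plus $|j|$ if both phases occur. The latter happens for a fraction at most $3m$ of the triples. Hence
$$
\cW(B)\lesssim\fint_BeE+\theta^2A^2+\theta A\,m|j| .
$$
For $y$ in the smaller phase and $z$ in the larger one, $|j\cdot(y-z)|\le|\sigma(y,z)|+2\theta(\tilde e(y)+\tilde e(z))$. The larger phase fills half of $B$, so the average of the left side over it is at least $c\theta|j|$. Thus
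$$
\theta m|j|\lesssim\fint_B\fint_B|\sigma|+\theta\fint_B\tilde e .
$$
Integrating in $x$ and using \eqref{two}, we get
\begin{equation}\label{small}
\int_{B_{1/4}}\cW(B_\theta(x))\,dx\lesssim\bar N+\theta^2A^2+A\,S(\theta),\qquad S(t):=\fint_{B_t}\int_{B_{1/4+2t}}|\sigma(y-h,y+h)|\,dy\,dh .
\end{equation}

2. \emph{Decay of $S$.} We have $\sigma(y-h,y+h)=2\sigma(y-h,y)+2\sigma(y,y+h)$. For real $a,b$ we also have $|a|+|b|\le|a+b|+2|ab|^{1/2}$. Averaging over the domain which defines $S(t)$ gives
$$
2S(t/2)\le\tfrac12S(t)+C_t\bar N^{1/2}\qquad\text{for }t\le1/8 .
$$
Moreover $S(1/8)\lesssim\int_{B_1}|u-r_1|\lesssim J+\bar N^{1/2}$. By iteration, $S(\theta)\le C\theta^2J+C_\theta\bar N^{1/2}$. By Young's inequality, the right side of \eqref{small} is at most $C\theta^2A(A+J)+C_\theta\bar N$. We conclude by \eqref{two}.
\end{proof}

\section{Energy conservation under the Osgood condition}\label{S:cons}

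\subsection{Summability over scales}

\begin{proposition}\label{P:sum}
Let $u\in L^2\cap BD(\R^d)$ and let $M:(0,\infty)\to[1,\infty)$ be non-increasing. Then
$$
\int_0^\infty\frac{\cE_\ell}{M(\ell)}\frac{d\ell}{\ell^2}\lesssim|\nabla^su|(\R^d)+\|u\|_{L^2}\int_0^\infty\|(|u|-M(\ell))_+\|_{L^2}\frac{d\ell}{\ell^2}.
$$
\end{proposition}

\begin{proof}
1. \emph{Reduction to $\cN_\ell$.} For $f\ge0$ and $\eta>0$, set $\mathcal I(f):=\int_\eta^\infty f_\ell\,M(\ell)^{-1}\ell^{-2}\,d\ell$. Since $M$ is non-increasing, $\mathcal I(f_{\tau\,\cdot})\le\tau\mathcal I(f)$ for $\tau\ge1$. By \eqref{korn},
$$
\mathcal I(\cW)\le C\Lambda\theta\,\mathcal I(\cW)+C_\theta\,\mathcal I(\cN).
$$
Since $\mathcal I(\cW)$ is finite, we can fix $\theta$ small and absorb the first term. Using \eqref{korn} again, $\mathcal I(\cE)\lesssim\mathcal I(\cN)$, uniformly in $\eta$.

2. \emph{Telescoping.} Let $\phi_M(s):=Ms/(M+s)$. This function is increasing in both $s$ and $M$, and $\phi_M(s)\le s$. For $a,b\ge0$,
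$$
\phi_M(a)+\phi_M(b)-\phi_M(a+b)=\int_0^a\!\!\int_0^b\frac{2M^2\,ds\,dt}{(M+s+t)^3}\ge\frac{2\min(a,2M)\min(b,2M)}{125M}.
$$
Fix $z\in B_1\setminus\{0\}$ and define
$$
g(\ell):=\frac1\ell\int\phi_{M(\ell)}(|\delta^\parallel_{\ell z}u|)\,dx .
$$
By \eqref{BD}, $0\le g\le|\nabla^su|(\R^d)$. Take $a=|\delta^\parallel_{\ell z}u(x)|$, $b=|\delta^\parallel_{-\ell z}u(x)|$ and $M=M(\ell)$. Since $|\delta^\parallel_{2\ell z}u(x-\ell z)|\le a+b$ and $M(2\ell)\le M$, we obtain
$$
\frac1{125\,\ell M}\int\min(a,2M)\min(b,2M)\,dx\le g(\ell)-g(2\ell).
$$
The integral of the right side against $d\ell/\ell$ is at most $|\nabla^su|(\R^d)\log2$. Finally,
$$
ab\le\min(a,2M)\min(b,2M)+(a-2M)_+b+a(b-2M)_+ ,
$$
and the last two terms have integral at most $8\|u\|_{L^2}\|(|u|-M)_+\|_{L^2}$. Averaging in $z$ gives the required bound for $\mathcal I(\cN)$, and we let $\eta\to0$.
\end{proof}

\subsection{The flux and two-valued fields}
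Incompressibility is used only in the next lemma.

\begin{lemma}\label{L:flux}
Let $u\in L^2\cap L^3(\R^d;\R^d)$ be divergence-free in the $\eps$-neighbourhood of a compact set $K'$. For every $M>0$,
$$
\eps\|D_\eps[u]\|_{L^1(K')}\lesssim M\cE_{2\eps}+\|u\|_{L^3}^2\|(|u|-M)_+\|_{L^3}.
$$
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection onto $\overline B_M$, and $v:=\pi(u)$. Then $|u-v|=(|u|-M)_+$. By H\"older's inequality and the constraint $\div u=0$,
$$
\eps\|D_\eps[u]-D_\eps[v]\|_{L^1}+\eps M^2\|\div(v*\rho_\eps)\|_{L^1(K')}\lesssim\|u\|_{L^3}^2\|u-v\|_{L^3}.
$$
Here $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, and we used $M^2|u-v|\le|u|^2|u-v|$.

Given $c_1,c_2\in\R^d$, put $j:=|\pi c_1-\pi c_2|$, $e:=\min_i|v-\pi c_i|$ and $g:=|u-c_1||u-c_2|$. Since $\pi$ is $1$-Lipschitz, $e(e+j)\lesssim g$. The map $f(\xi):=(|\xi|^2-j^2)\xi$ vanishes at $0$ and at $\pm(\pi c_1-\pi c_2)$. The increment $v(y)-v(x)$ is within $\bar e:=e(x)+e(y)$ of one of these three points. As $j+\bar e\le6M$,
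$$
|f(v(y)-v(x))|\lesssim\bar e(j+\bar e)^2\lesssim M\big(g(x)+g(y)\big).
$$
On the other hand,
$$
D_\eps[v]=\frac1{4\eps}\int\nabla\rho(z)\cdot f(\delta_{\eps z}v)\,dz-\frac{j^2}4\div(v*\rho_\eps).
$$
Hence, for every $x_0$,
$$
\fint_{B_\eps(x_0)}\big(|D_\eps[v]|-M^2|\div(v*\rho_\eps)|\big)_+\lesssim\frac M\eps\fint_{B_{2\eps}(x_0)}g .
$$
Take the infimum over $c_1,c_2$ and integrate in $x_0$.
\end{proof}

\subsection{Proofs of the conservation results}

\begin{proof}[Proof of Theorem \ref{T:sum}]
Let $K'$ be the spatial projection of $K$. Multiply $u$ by a cut-off in $C_c^\infty(O;[0,1])$ which equals $1$ near $K'$. The new field belongs to $L^1(I;BD(\R^d))$, satisfies the same tail bound, and has the same flux on $K$ for small $\eps$.

Apply Proposition \ref{P:sum} at almost every time, with the weight $\ell\mapsto M(\min(\ell,1)/2)$. The $L^3$ norm controls the $L^2$ norm on $O\times I$, so integration in time gives
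\begin{equation}\label{Esum}
\int_0^{1/2}\frac{\bar\cE_{2\eps}}{M(\eps)}\frac{d\eps}{\eps^2}<\infty,\qquad\text{where }\bar\cE_\ell:=\int_I\cE_\ell\,dt .
\end{equation}
By Lemma \ref{L:flux},
$$
\|D_\eps[u]\|_{L^1(K)}\lesssim\eps^{-1}M(\eps)\bar\cE_{2\eps}+\eps\|u\|^2_{L^3},
$$
and the first claim follows. If $u$ is bounded, take $M$ constant. Since $\bar\cE_\ell\le2^d\bar\cE_{\ell'}$ for $\ell\le\ell'\le2\ell$, \eqref{Esum} implies $\bar\cE_\ell/\ell\to0$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose $O\times I\supset K$ and set $\mu(s):=\|(|u|-s)_+\|_{L^3(O\times I)}$. By the inequalities of H\"older and Chebyshev,
$$
\mu(s)\le\|u\|_{L^4}|\{|u|>s\}|^{1/12}\le C_u\,e^{-\Psi(s)/12}.
$$
Let $M(\eps):=\min\{s\ge1:\mu(s)\le\eps^2\}$. By Fubini's theorem and \eqref{Osgood},
$$
\int_0^1\frac{d\eps}{\eps M(\eps)^2}=\int_1^\infty\frac2{s^3}\int_{\{M(\eps)\le s\}}\frac{d\eps}\eps\,ds=\int_1^\infty\frac{\log_+(1/\mu(s))}{s^3}\,ds=\infty .
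$$
Theorem \ref{T:sum} then forces $\liminf_{\eps\to0}\|D_\eps[u]\|_{L^1(K)}=0$. For solutions, \eqref{DR} gives $D[u]=0$.
\end{proof}

\section{Sharpness of the Osgood condition}\label{S:sharp}
Write $\nabla^\perp:=(-\partial_2,\partial_1,0,\dots,0)$. Let $O_\theta$ be the rotation by the angle $\theta$ in the $(x_1,x_2)$-plane. Set
$$
\psi(x):=\cos x_1+\cos2x_2+\cos(x_1+2x_2),\qquad W^\theta:=\nabla^\perp(\psi\circ O_\theta^T).
$$
Let $\Pi(s,\theta)$ be the mean value of the periodic function $D_s[W^\theta]$.

\begin{lemma}\label{L:triad}
For every $\rho\in\mathcal K$, one has $\displaystyle\int_0^\infty\fint_0^{2\pi}\Pi(s,\theta)\,d\theta\,\frac{ds}s=\frac14\log\frac{125}{256}$.
\end{lemma}

\begin{proof}
Let $W$ be smooth, periodic and divergence-free, and let $b:=(W\cdot\nabla)W$. Integration by parts gives
$$
\div_h\fint\delta_hW|\delta_hW|^2\,dx=-2\fint b\cdot\big(W(\cdot+h)+W(\cdot-h)\big)\,dx ,
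$$
so that $\fint D_s[W]=\fint b\cdot(W*\rho_s)$. Take $W=W^0$, let $k_1,k_2,k_3$ be the three frequencies of $\psi$, and put $T_i:=\fint b\cdot\nabla^\perp\cos(k_i\cdot x)$. With $\hat\rho(\xi):=\int\rho(z)\cos(\xi\cdot z)\,dz$, we get $\Pi(s,\theta)=\sum_iT_i\hat\rho(sO_\theta k_i)$.

The planar identities $\fint b\cdot W=\fint b\cdot\Delta W=0$ read $T_1+T_2+T_3=T_1+4T_2+5T_3=0$. A direct computation gives $T_1=-\fint\cos x_1\,(W\cdot\nabla\Delta\psi)=-\frac12$. Hence $(T_1,T_2,T_3)=(-\frac12,2,-\frac32)$. The mean in $\theta$ of $\hat\rho(sO_\theta k_i)$ is a function of $s|k_i|$ which equals $1$ at the origin and vanishes at infinity. By Frullani's formula, the integral equals $-\sum_iT_i\log|k_i|=\frac14\log\frac{125}{256}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
1. \emph{Construction.} For integers $n\ge n_0$, with $n_0$ large, put
$$
\ell_n:=e^{-\sqrt n},\qquad\Delta_n:=\sqrt n-\sqrt{n-1},\qquad r_n:=n\ell_n,\qquad h_n:=4\sum_{m\ge n}r_m .
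$$
Let $a_n\ge1$ be the largest integer $a\le\sqrt n$ with $\Psi(6a)\le\sqrt n/2$. Define $s_n$ by
\begin{equation}\label{spacing}
r_n^d\,s_n^{1-d}=\Delta_n\ell_na_n^{-3}.
\end{equation}
Then $s_n\to0$ and $s_n/r_n\to\infty$. Fix $\zeta\in C_c^\infty(B_1;[0,1])$, $\zeta\not\equiv0$, and set
$$
\zeta_n(x):=\sum_{m\in\Z^{d-1}}\zeta\Big(\frac{x-(s_nm,h_n)}{r_n}\Big),\qquad u_n:=a_n\ell_n\nabla^\perp\big(\zeta_n\,\psi(O_n^Tx/\ell_n)\big),\qquad u:=\sum_{n\ge n_0}u_n .
$$
The supports of the $u_n$ are disjoint, and $u$ is smooth outside $H$. For $n_0$ large, $|u_n|\le6a_n$ and $|\nabla u_n|\lesssim a_n/\ell_n$. From now on norms are taken on a fixed ball, on which constants may depend. By \eqref{spacing}, $\spt u_n$ has measure $\lesssim\Delta_n\ell_na_n^{-3}$ there.

2. \emph{Integrability.} We have $\int_{\spt u_n}e^{\Psi(|u|)}\lesssim e^{-\sqrt n/2}$, which is summable. If $a_n\le m$, then $\sqrt n<m+1+2\Psi(6m+6)$. Since \eqref{Osgood} fails,
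$$
\sum_n\|u_n\|_{W^{1,1}}\lesssim\sum_n\frac{\Delta_n}{a_n^2}\lesssim\sum_{m\ge1}\frac1{m^3}\sum_{a_n\le m}\Delta_n\le\sum_{m\ge1}\frac{m+1+2\Psi(6m+6)}{m^3}<\infty .
$$
So $u\in W^{1,1}_{\loc}$ and $\div u=0$.

3. \emph{Locality of the flux.} We have $\|u_n\|_{L^3}^3\lesssim\Delta_n\ell_n$ and $\|\nabla u_n\|_{L^3}^3\lesssim\Delta_n\ell_n^{-2}$. For $R\ge1$, let $u'$ be the sum of the $u_n$ with $\eps/R\le\ell_n\le R\eps$. Use the first bound for $\ell_n<\eps/R$ and the second for $\ell_n>R\eps$. This gives
$$
\|\delta_h(u-u')\|_{L^3}^3\lesssim\eps/R\qquad\text{for }|h|\le\eps ,
$$
and in the same way $\|\delta_hu\|_{L^3}^3\lesssim\eps$. Thus $u$ is locally in $B^{1/3}_{3,\infty}$, the flux is bounded in $L^1$, and $\|D_\eps[u]-D_\eps[u']\|_{L^1}\lesssim R^{-1/3}$.

4. \emph{The limit.} Fix $R$ and $\varphi\in C_c(\R^d)$, and let $\eps\to0$. The balls supporting $u'$ are at mutual distances much larger than $\eps$. So $D_\eps[u']$ is the sum of the corresponding $D_\eps[u_n]$. Each of these vanishes outside the doubled balls and equals
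$$
\frac{a_n^3}{\ell_n}\Big(\zeta_n(x)^3\,D_{\eps/\ell_n}[W^n](x/\ell_n)+O_R(1/n)\Big).
$$
Since $\zeta_n$ varies on the scale $n\ell_n$, the periodic factor can be replaced by its mean. By \eqref{spacing},
$$
\int\varphi\,D_\eps[u_n]\,dx=\Delta_n\Big(\Pi(\eps/\ell_n,n)\int\zeta^3\int_H\varphi+o(1)\Big),
$$
uniformly in the relevant $n$. The points $\log(\eps/\ell_n)$ have spacings $\Delta_n\to0$, with $\Delta_{n+1}/\Delta_n\to1$. Long blocks of consecutive integers are equidistributed modulo $2\pi$, uniformly in the starting point. Therefore
$$
\sum_{\eps/R\le\ell_n\le R\eps}\Delta_n\Pi(\eps/\ell_n,n)\longrightarrow\int_{1/R}^R\fint_0^{2\pi}\Pi(s,\theta)\,d\theta\,\frac{ds}s .
$$
Let $R\to\infty$ and use Lemma \ref{L:triad}. The field $-u$ satisfies the theorem with $c=\frac14\log\frac{256}{125}\int\zeta^3$.
\end{proof}

\section{Non-conservative Euler solutions of bounded variation}\label{S:euler}
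In this section $d=4$ and all constants are absolute. We use the following terminology.
\begin{itemize}
\item A \emph{stress} is a bounded, compactly supported field of symmetric matrices.
\item A function is \emph{polyhedral} if it is a finite linear combination of indicators of bounded convex polytopes. Its \emph{singular set} $\Sigma(\cdot)$ consists of the points near which it is not a.e.\ constant.
\item A function has \emph{complexity at most $m$ at scale $w$} if, in each ball of radius $w$, its singular set is contained in $m$ hyperplanes.
\item A set has \emph{size at most $\nu$ at scale $w$} if it is covered by at most $\nu w^{-3}$ balls of radius $w$.
\end{itemize}
The construction alternates two operations. One concentrates a force on thin bars, which raises the amplitude and lowers the size. The other cancels a stress by oscillations, up to a boundary layer.

\subsection{Concentrating a force on a truss}
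Let $\kappa_w$ be the uniform probability measure on $[-w,w]^3\times\{0\}$.

\begin{lemma}\label{L:atoms}
For all $v\in\R^4$, the measures $v(\kappa_1-\kappa_2)$ and $v(\kappa_1(\cdot-v)-\kappa_1)$ are divergences of polyhedral stresses.
\end{lemma}

\begin{proof}
Write $\mu\sim\mu'$ if $\mu-\mu'$ is the divergence of a polyhedral stress. For independent vectors $a,b,c$, let $\kappa[a,b,c]$ be the uniform probability measure on $[-a,a]+[-b,b]+[-c,c]$.

Suppose that $a,v,b,c$ is a basis, and let $P:=\operatorname{conv}(0,a,v)+[-b,b]+[-c,c]$. In the coordinates of this basis one sees that $\partial_{a-v}(\mathbf 1_P-\mathbf 1_{-P})$ is a positive multiple of $\mu:=\kappa[v,b,c]-\kappa[a,b,c]$. The stress $(a-v)\otimes(a-v)(\mathbf 1_P-\mathbf 1_{-P})$ thus shows that $(a-v)\mu\sim0$. Replacing $a$ by $-a$ gives $(a+v)\mu\sim0$, and hence $v\mu\sim0$.

It follows that $v\kappa[a,b,c]\sim v\kappa[a',b,c]$ for all $v$ outside two hyperplanes, and then for all $v$ by linearity. Changing one vector at a time, we get $v\kappa[a,b,c]\sim v\kappa[a',b',c']$ for any two independent triples. This proves the first claim. For the second, we may replace $\kappa_1$ by some $\kappa[a,b,c]$ transversal to $v$. We then use a multiple of $v\otimes v$ on the prism swept by translating its support along $[0,v]$.
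\end{proof}

\begin{lemma}[Concentration]\label{L:conc}
Let $Z$ be a polyhedral stress of complexity at most $m\ge1$ at scale $\ell$. Let $Y$ be a stress with $\div Y=\div Z$, whose support has size at most $\nu$ at scale $\ell$. Assume $|Y|,|Z|\le a^2$. Let $\theta_0\le1$ be a power of $2$, let $\theta_i\in\{\theta_{i-1},\theta_{i-1}/2\}$, and put $w_i:=2^{-i}\theta_0\ell$. Assume $h_i:=w_i/\theta_i\to0$. Then
$$
\div Z=\sum_{i\ge0}\div R_i\qquad\text{in }\mathcal D',
$$
where the $R_i$ are polyhedral stresses supported within distance $C\ell$ of $\spt Y$, and $|R_i|\le Cma^2\theta_i^{-3}$. At scale $w_i$, $R_i$ has complexity at most $C$ and its support has size at most $Cm\nu\theta_i^2$.
\end{lemma}

\begin{proof}
1. \emph{Discretization.} Let $F:=\div Z$. For $h\le\ell$, the measure $|F|$ gives mass at most $Cma^2h^3$ to each cube of the grid $h\Z^4$, and its support meets at most $Cm\nu h^{-3}$ such cubes. Let $I_h$ be the piecewise multilinear interpolation on this grid. Define point forces $P_hF$ by $\langle P_hF,\varphi\rangle:=\int I_h\varphi\cdot dF$.

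A \emph{bar of mesh $h$} is a measure $e(\delta_{x+he}-\delta_x)$, with $x\in h\Z^4$ and $e\in\{-2,\dots,2\}^4$. A system of forces on $\{0,h\}^4$ or $\{0,h,2h\}^4$ which annihilates rigid motions is a combination of bars joining these points, with comparable coefficients. This is the dual form of an elementary fact: a field on these points with $(\varphi(x)-\varphi(y))\cdot(x-y)=0$ for all pairs is a rigid motion. Summing over grid cubes $Q$ of side $\ell$ and $2h$ respectively, the latter taken half-open, we have
$$
\langle P_\ell F,\varphi\rangle=-\sum_Q\int_QY:\nabla I_\ell\varphi,\qquad\langle P_hF-P_{2h}F,\varphi\rangle=\sum_Q\int_Q(I_h\varphi-I_{2h}\varphi)\cdot dF .
$$
Each summand annihilates rigid motions. Hence $P_\ell F$ (with $h=\ell$) and $P_hF-P_{2h}F$ are combinations of at most $Cm\nu h^{-3}$ bars of mesh $h$, with coefficients at most $Cma^2h^3$.

2. \emph{Thickening.} We have $h_0=\ell$ and $h_i\in\{h_{i-1},h_{i-1}/2\}$. The measures $F_i:=\kappa_{w_i}*P_{h_i}F$ converge to $F$, and
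$$
F_i-F_{i-1}=(\kappa_{w_i}-\kappa_{2w_i})*P_{h_{i-1}}F+\kappa_{w_i}*(P_{h_i}F-P_{h_{i-1}}F).
$$
Split each bar of mesh $h_i$ into $1/\theta_i$ bars of mesh $w_i$. Then $F_0$ and $F_i-F_{i-1}$ become combinations of at most $Cm\nu h_i^{-3}\theta_i^{-1}=Cm\nu\theta_i^2w_i^{-3}$ rescaled copies of finitely many of the measures in Lemma \ref{L:atoms}. The coefficients are at most $Cma^2h_i^3$. The copies are centred at points of $w_i\Z^4$, and each point is used at most $C$ times. Each copy is the divergence of a polyhedral stress of magnitude $Cw_i^{-3}$, supported in a ball of radius $Cw_i$ and singular on at most $C$ hyperplanes. Let $R_i$ be the corresponding combination of these stresses.
\end{proof}

\subsection{Cancelling a stress by polyhedral Mikado flows}

\begin{lemma}[Oscillation]\label{L:osc}
Let $u$ be polyhedral and divergence-free, let $R^1,\dots,R^n$ be polyhedral stresses, and let $\lambda>0$. There are polyhedral divergence-free fields $v^j$ and polyhedral functions $q^j$, supported in $\spt R^j$, with the following properties.
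\begin{itemize}
\item[(i)] $v^i\otimes v^j=0$ for $i\ne j$, $|v^j|\le Cn|R^j|^{1/2}$ and $|q^j|\le C|R^j|$.
\item[(ii)] $v^j,q^j$ have complexity at most $C$ at scale $\lambda$, and $|\nabla v^j|(\R^4)\le C\lambda^{-1}\|v^j\|_{L^\infty}|\spt R^j|$.
\item[(iii)] Let $Z^j:=R^j+v^j\otimes v^j+u\otimes v^j+v^j\otimes u-q^j\,\mathrm{Id}$. There is a stress $Y^j$ with $\div Y^j=\div Z^j$, supported within distance $C\lambda$ of $\Sigma^j:=\spt R^j\cap\Sigma(u,R^j)$, such that
$$
|Y^j|+|Z^j|\le Cn^2\big(\|u\|_{L^\infty}^2+\|R^j\|_{L^\infty}\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
1. \emph{Periodic flows.} Let $\Xi:=\{e_i\pm e_l:1\le i<l\le4\}$. The matrices $e\otimes e$, $e\in\Xi$, span the symmetric matrices and add up to $6\,\mathrm{Id}$. So there is $C_0\ge1$ such that, for every symmetric $R$,
$$
\sum_{e\in\Xi}\gamma_e^2\,e\otimes e=q\,\mathrm{Id}-R,\qquad q:=6C_0|R|,\qquad\gamma_e^2\le C|R|,
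$$
with suitable real $\gamma_e$. Let $e'\in\Z^3\setminus\{0\}$ consist of the first three components of $e$. For each pair $(j,e)$ choose a closed line $z+\R e'$ in $\R^3/\Z^3$, so that all these lines are at mutual distance at least $c/n$. This can be done one line at a time, since the $z$ for which a new line comes within distance $t$ of a given one form a set of measure at most $Ct$.

Let $f,f'\in\R^3$ be orthonormal and orthogonal to $e'$. Let $\psi_{j,e}$ be the periodic function, independent of $x_4$, which equals
$$
\big(c'/n-\max(|f\cdot(x-z)|,|f'\cdot(x-z)|)\big)_+
$$
near the line and vanishes elsewhere. For small $c'$ these functions have disjoint supports, and $\mu_e^2:=\fint(\partial_f\psi_{j,e})^2\approx n^{-2}$. The field $V:=\sum_e\gamma_e\mu_e^{-1}\,e\,\partial_f\psi_{j,e}$ satisfies
\begin{equation}\label{mikado}
\begin{gathered}
\div V=0,\qquad\div(V\otimes V)=0,\qquad\partial_4V=0,\\
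\fint V=\fint|V|^2V=0,\qquad\fint V\otimes V=q\,\mathrm{Id}-R .
\end{gathered}
\end{equation}

2. \emph{Truncation.} Let $G$ be the union of the closed cubes of the grid $\lambda\Z^4$ which lie in $\spt R^j$ and do not meet $\Sigma^j$. Both $\partial G$ and $\spt R^j\setminus G$ lie within distance $C\lambda$ of $\Sigma^j$. On each connected component of $G$, the pair $(u,R^j)$ has a constant value $(\xi,R)$. Perform Step 1 for $R$ in an orthonormal frame whose fourth axis contains $\xi$. We choose this frame depending only on $\xi$. On the component, put $q^j:=q$ and
$$
v^j:=\sum_e\gamma_e\mu_e^{-1}(e\,\partial_f-f\,\partial_e)\min\big(\lambda\psi_{j,e}(x/\lambda),\ \dist_\infty(x,G^c)\big).
$$
Here $\dist_\infty$ is the distance in the maximum norm of the original coordinates. Outside $G$, set $v^j=0$ and $q^j=0$.

The potentials are continuous and piecewise affine, with a bounded number of pieces in each ball of radius $\lambda$. Thus $v^j$ is polyhedral and divergence-free, and (ii) holds. At any given point all the $v^j$ are built in the same frame, on disjoint tubes. This gives (i). At distance more than $C\lambda$ from $G^c$, we have $v^j=V(\cdot/\lambda)$.

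3. \emph{The error.} By \eqref{mikado}, $T:=R+V\otimes V+\xi\otimes V+V\otimes\xi-q\,\mathrm{Id}$ is periodic and divergence-free, with zero mean. Its periodic potential $S:=\Delta^{-1}T$ satisfies $\div S=0$ and $\|S\|_{C^1}\le C\|T\|_{L^\infty}$. The operator
$$
\mathcal LS:=\Delta S-2\nabla^s\div S+(\div\div S)\,\mathrm{Id}
$$
maps symmetric fields to symmetric divergence-free fields, and $\mathcal LS=T$. Take a smooth cut-off $\chi$, varying at scale $\lambda$ and supported where $v^j=V(\cdot/\lambda)$. We require that $\chi=1$ at the points of $G$ at distance more than $C\lambda$ from $G^c$. Define $Y^j$ by subtracting $\mathcal L(\lambda^2\chi S(\cdot/\lambda))$ from $Z^j$ on each component of $G$. The subtracted field is $\chi T(\cdot/\lambda)$ plus terms bounded by $C\|S\|_{C^1}$ and supported in $\spt\nabla\chi$. This proves (iii).
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{T:euler}]
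Fix $\gamma\in(1,2/\beta)$ and a large integer $k_0$. Put
$$
b_k:=2^{\lfloor k^\gamma\rfloor-\lfloor k_0^\gamma\rfloor}\quad(k\ge k_0),\qquad\ell_{k_0}:=1,\qquad\ell_k:=2^{-k^2}\quad(k>k_0).
$$
Then $2^{k^{\gamma-1}}\le b_{k+1}/b_k\le2^{k/2}$. In particular, this ratio exceeds any fixed power of $k$ once $k_0$ is large. A \emph{piece of generation $k$} is a triple $(R,a,w)$ such that:
\begin{itemize}
\item $a\in[b_k,b_{k+1}]$ is a power of $2$, and $w\in[\ell_{k+1},\ell_k]$;
\item $R$ is a polyhedral stress with $|R|\le a^2$;
\item at scale $w$, $R$ has complexity at most $k$ and its support has size at most $a^{-5/4}$.
\end{itemize}
Note that $|\spt R|\le Ca^{-5/4}\ell_k$.

1. \emph{Inductive assumptions.} At stage $k\ge k_0$ we have polyhedral $u_k,p_k$, with $\div u_k=0$ and $|u_k|\le k^3b_k$. The field $u_k$ has complexity at most $k^3$ at scale $\ell_k$. For each $l\ge k$ we have a family $\mathcal F_l$ of at most $3kl^2$ pieces of generation $l$, and
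\begin{equation}\label{ind}
\div(u_k\otimes u_k+p_k\,\mathrm{Id})=\sum_{l\ge k}\ \sum_{(R,a,w)\in\mathcal F_l}\div R .
\end{equation}
We start with $p_{k_0}=0$ and
$$
u_{k_0}=\bar u:=\tfrac14\nabla^\perp\big(1-\max(2|x_1|,4|x_2|,2|x_3|,2|x_4|)\big)_+ .
$$
The only initial piece is $(\bar u\otimes\bar u,1,1)$, of generation $k_0$.

2. \emph{Removing generation $k$.} At most $k$ values of $a$ occur in $\mathcal F_k$. For each of them, let $R^a$ be the sum of the corresponding stresses. Then $|R^a|\le3k^3a^2$ and $|u_k|\le k^3a$. Apply Lemma \ref{L:osc} to $u_k$ and the $R^a$, with $\lambda=\ell_{k+1}$, and set
$$
u_{k+1}:=u_k+\sum_av^a,\qquad p_{k+1}:=p_k-\sum_aq^a .
$$
The new velocity is bounded by $k^3b_k+Ck^{5/2}b_{k+1}\le(k+1)^3b_{k+1}$. Its complexity at scale $\ell_{k+1}$ is at most $k^3+Ck\le(k+1)^3$. By Lemma \ref{L:osc}(i), passing to $(u_{k+1},p_{k+1})$ replaces the terms of generation $k$ in \eqref{ind} by $\sum_a\div Z^a$.

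The set $\Sigma^a$ is contained in the union of the sets $\spt R\cap\Sigma(u_k,R)$ over the pieces in $R^a$. Each of these has size at most $Ck^3a^{-5/4}$ at scale $\lambda$, because $\lambda\le w\le\ell_k$. So $Z^a,Y^a$ satisfy the assumptions of Lemma \ref{L:conc} with $\ell=\ell_{k+1}$ and with parameters $k^C$, $k^Ca^{-5/4}$, $k^Ca$ in place of $m,\nu,a$. For any allowed sequence $\theta_i$, that lemma gives $\div Z^a=\sum_i\div R_i$, where
\begin{equation}\label{new}
|R_i|\le k^{2C_1}a^2\theta_i^{-3},\qquad\spt R_i\text{ has size at most }k^{C_1}a^{-5/4}\theta_i^2\text{ at scale }w_i .
\end{equation}
Here $C_1$ is an absolute constant.

3. \emph{Choice of the widths.} Let $\mathcal A(\theta)$ be the least power of $2$ which is at least $k^{C_1}a\theta^{-3/2}$. For $l\ge k+1$, let $\theta^{(l)}$ be the least power of $2$ with $\mathcal A(\theta^{(l)})\le b_{l+1}$. Since $\mathcal A(\theta/2)\le4\mathcal A(\theta)$, we have $\mathcal A(\theta^{(l)})\ge b_{l+1}/2$. The bounds on $b_{l+1}/b_l$ give
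$$
2^{-k-1}\le\theta^{(k+1)}\le\tfrac12,\qquad2^{-l}\theta^{(l-1)}\le\theta^{(l)}\le\tfrac12\theta^{(l-1)}\quad(l\ge k+2).
$$
Put $\theta_0:=\theta^{(k+1)}$, so that $\ell_{k+2}\le w_0<\ell_{k+1}$. For $i\ge1$, put
$$
\theta_i:=\max\big(\theta_{i-1}/2,\ \theta^{(l)}\big)\qquad\text{if }\ell_{l+1}\le w_i<\ell_l .
$$
The interval $[\ell_{l+1},\ell_l)$ contains $2l+1$ powers of $2$, so $\theta_i$ reaches the value $\theta^{(l)}$ within it. Consequently $h_i\to0$. Moreover, for $w_i$ in this interval, $a_i:=\mathcal A(\theta_i)$ satisfies $b_l\le a_i\le b_{l+1}$ and $a_i\ge b_{k+2}/2$.

By \eqref{new}, $|R_i|\le a_i^2$. Since $\theta_i^2\le(2k^{C_1}a/a_i)^{4/3}$, the size of $\spt R_i$ at scale $w_i$ is at most
$$
k^C(a/a_i)^{1/12}\,a_i^{-5/4}\le k^C(2b_{k+1}/b_{k+2})^{1/12}\,a_i^{-5/4}\le a_i^{-5/4},
$$
if $k_0$ is large. So $(R_i,a_i,w_i)$ is a piece of generation $l$, and we add it to $\mathcal F_l$. Taking all values of $a$ into account, at most $k(2l+1)\le3l^2$ pieces are added to $\mathcal F_l$. This closes the induction.

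4. \emph{Convergence.} Each step enlarges the supports by at most $C\ell_{k+1}$, so they stay in a fixed ball. The increments $u_{k+1}-u_k$ and $p_{k+1}-p_k$ are bounded by $k^Cb_{k+1}^2$, and they vanish outside a set of measure $Ck^3\ell_k$. Since $b_k\le2^{k^\gamma}$ and $\gamma<2$, the sequence $(u_k,p_k)$ converges to some $(u,p)$ in every $L^q$, $q<\infty$. The stresses in \eqref{ind} have total $L^1$ norm at most $C\sum_{l\ge k}l^3b_{l+1}^2\ell_l$, which tends to zero. Hence $(u,p)$ is a stationary solution of \eqref{E}.

By Lemma \ref{L:osc}(ii), for $k>k_0$,
$$
|\nabla(u_{k+1}-u_k)|(\R^4)\le k^C\sum_aa^{-1/4}\frac{\ell_k}{\ell_{k+1}}\le k^C\,b_k^{-1/4}\,2^{2k+1}.
$$
This is summable because $\gamma>1$, so $u\in BV$. For large $k$ we have $|u_k|\le2^{2k^\gamma}$, and thus
$$
|\{|u|>2^{2k^\gamma}\}|\le C\sum_{l\ge k}l^3\ell_l\le2^{-k^2/2}.
$$
Since $\gamma\beta<2$, it follows that $e^{(\log(1+|u|))^\beta}\in L^1_{\loc}$.

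5. \emph{The energy defect.} Let $k_0\to\infty$. The bounds of Step 4 show that $(u-u_{k_0+1},\,p-p_{k_0+1})\to0$ in $L^3\times L^{3/2}$. The first step uses Lemma \ref{L:osc} with $n=1$, $R^1=\bar u\otimes\bar u$ and $\lambda\to0$. So $(u_{k_0+1},p_{k_0+1})$ is uniformly bounded. Outside a set of vanishing measure it equals $(\bar u+V(\cdot/\lambda),-q)$, where $q=6C_0|\bar u|^2$. By \eqref{mikado}, $\fint|V|^2=4q-|\bar u|^2$, and
$$
\Big(\frac{|u|^2}2+p\Big)u\ \rightharpoonup\ \fint\Big(\frac{|\bar u+V|^2}2-q\Big)(\bar u+V)=(2q-|\bar u|^2)\bar u=(12C_0-1)|\bar u|^2\bar u .
$$
Across an open portion of the hyperplane $\{x_1=2x_2\}$, the field $\bar u$ jumps from $e_1$ to $-e_2/2$, and its normal component is non-zero. Hence $\div(|\bar u|^2\bar u)\ne0$. For $k_0$ large we conclude that $D[u]=-\div\big((|u|^2/2+p)u\big)\ne0$.
\end{proof}

\end{document}
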